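\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\newcommand{\g}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fk}{\mathfrak k}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\sfPhi}{\mathsf{\Phi}}
\newcommand{\rAM}{r_{\scriptscriptstyle\rm AM}}

\begin{document}
\title{\small\bf CONNECTION MAPS AND ALEKSEEV-MEINRENKEN DYNAMICAL r-MATRICES VIA TWO CLASSICAL INTEGRALS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2015, Xu showed that the connection map of a linear system with one double pole and one simple pole gauge transforms the standard classical $r$-matrix into the Alekseev-Meinrenken dynamical $r$-matrix. The known proofs go through the symplectic geometry of the irregular Riemann-Hilbert correspondence, or through Drinfeld twists. In this paper, we prove the theorem by elementary calculus. The quadratic term of the gauge equation is the integral of a total derivative over a square, so the gauge term reduces to one boundary contribution from each pole. The double pole gives Dirichlet's integral, whose value is the standard $r$-matrix. The simple pole gives Euler's integral for the cotangent, whose value is the Alekseev-Meinrenken $r$-matrix. We also correct a sign in the printed form of the equation.
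\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}
Let $G$ be a complex reductive Lie group with Lie algebra $\g$. We identify $\g^*$ with $\g$ by a nondegenerate invariant symmetric form $(\cdot,\cdot)$, and write $t\in S^2(\g)^{\g}$ for its Casimir tensor. The dynamical $r$-matrix of Alekseev and Meinrenken \cite{AM} is
\[
\rAM(x)=({\rm id}\otimes\phi(\ad_x))(t),\qquad \phi(z)=-\frac1z+\frac12\coth\frac z2 .
\]
It is holomorphic on the set $\g_{\rm nr}$ of those $x$ for which $\ad_x$ has no eigenvalue in $2\pi i\mathbb Z\setminus\{0\}$.

Let $r$ be a classical $r$-matrix with $r+r^{2,1}=t$ and skew-symmetric part $r_0$. In \cite{EEM}, Enriquez, Etingof and Marshall linearized the dual Poisson Lie group by means of a formal map $g:\g^*\to G$ which gauge transforms $r_0$ into $\rAM$:
\begin{multline}\label{gauge}
g_1^{-1}d_2(g_1)-g_2^{-1}d_1(g_2)+(\otimes^2\Ad_g)^{-1}r_0\\
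-\langle{\rm id}\otimes{\rm id}\otimes x,[g_1^{-1}d_3(g_1),g_2^{-1}d_3(g_2)]\rangle=\rAM .
\end{multline}
Here $g_1^{-1}d_2(g_1)=\sum_j g^{-1}\frac{\partial g}{\partial\xi^j}\otimes e_j$ for a basis $\{e_j\}$ of $\g$ and the coordinates $\xi^j=(x,e_j)$. Other subscripts place this tensor in other factors.

In \cite{EEM,Xu} the equation is printed with a plus sign in front of the quadratic term. With the usual commutator, this is a misprint. Section \ref{sec:sign} shows that \eqref{gauge} is the form which yields the Poisson linearization, and that the theorem below would fail for $\mathfrak{sl}_2$ with the other sign. All our remaining conventions are those of \cite{Xu}.

\subsection*{Gauge transformations and connection maps}
Fix a Cartan subalgebra $\ft$ and a regular element $A_0\in\ft_{\rm reg}$, and consider
\begin{equation}\label{nabla}
\nabla=d-\Big(\frac{A_0}{z^2}+\frac1{2\pi i}\frac xz\Big)dz .
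\end{equation}
Choose a Stokes sector and a branch of $\log z$ on it. For $x\in\g_{\rm nr}$ there are then canonical solutions $F_0$ and $F_\infty$, normalized at $0$ and at $\infty$, and the connection map is defined by $F_\infty=F_0\,C(x)$. The sector also selects a system of positive roots, and with it a standard $r$-matrix. These definitions are recalled in Section \ref{sec:def}. Our purpose is to give a short proof of the main theorem of \cite{Xu} (Theorems 1.2 and 3.4 there).

\begin{thm}[Xu]\label{main}
For every $A_0\in\ft_{\rm reg}$, every Stokes sector and every branch of $\log z$, the connection map $C:\g_{\rm nr}\to G$ satisfies \eqref{gauge}, where $r$ is the standard $r$-matrix selected by the sector.
\end{thm}

The proof in \cite{Xu} translates \eqref{gauge} into a statement about a slice of the Lu-Weinstein double, and identifies this slice with a quasi-Hamiltonian quotient. It then invokes Boalch's theorem that the irregular Riemann-Hilbert map is symplectic \cite{Boalch2,Boalch3}. A second route, for semisimple $\g$ and real $A_0$, comes from the work of Toledano Laredo and Xu \cite{TLXu}. They show that the connection map is the semiclassical limit of the Drinfeld twist of \cite{TL}, and that this twist is admissible, so that the results of \cite{EEM} apply to it.

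\subsection*{The two $r$-matrices as boundary terms}
Our proof uses only the existence and uniqueness of $F_0$ and $F_\infty$, and their holomorphic dependence on parameters. It involves no moduli spaces, no quantization and no Stokes matrices.

By the identity theorem, we may take the coefficients of the system in a compact real form, so that the solutions are bounded along a ray joining the poles. Variation of constants expresses $C^{-1}dC$ as an integral along this ray. The quadratic term of \eqref{gauge} becomes a double integral, and its integrand is a total derivative. Two boundary terms remain, and they are evaluated by
\[
\int_0^\infty\frac{\sin\omega s}{s}\,ds=\frac\pi2\,{\rm sgn}\,\omega,
\qquad
\int_1^\infty\frac{s^\mu-s^{-\mu}}{s(s-1)}\,ds=\frac1\mu-\pi\cot\pi\mu .
\]
The first integral produces $r_0$ and the second produces $\rAM$.

Reducing a bracket of transport matrices to boundary terms is a classical device of the inverse scattering method \cite{FT}. For monodromy data it goes back to Flaschka and Newell \cite{FN}; see also Korotkin and Samtleben \cite{KS} for Fuchsian systems. Kernel identities like \eqref{kernel} below are also familiar from the work of Tracy and Widom \cite{TW}. The real form that we use is the one from Boalch's proof of the Ginzburg-Weinstein theorem \cite{Boalch1}. What we add is the observation that this device computes the gauge term of \eqref{gauge} itself, with one $r$-matrix at each end of the ray.

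\medskip
The paper is arranged as follows. Section 2 rewrites \eqref{gauge} in terms of operators on $\g$. Section 3 defines the connection map and normalizes the problem. Section 4 proves Theorem \ref{main}. Section 5, which the proof does not use, discusses the sign in \eqref{gauge}. For completeness, the Appendix proves the standard statement on parameters.

\section{Gauge transformations of $r$-matrices in operator form}
We identify $p\otimes q\in\g\otimes\g$ with the operator $w\mapsto(q,w)p$. The flip of the two factors becomes the transpose $\top$ with respect to $(\cdot,\cdot)$. By invariance, $\ad_x^\top=-\ad_x$ and $\Ad_g^\top=\Ad_g^{-1}$. Since $\phi$ is odd, $\rAM(x)$ becomes $-\phi(\ad_x)$.

For a map $g$ from an open subset of $\g$ to $G$, we regard $\theta_g=g^{-1}dg$ as the operator $w\mapsto g^{-1}\partial_wg$. It obeys the product rule
\begin{equation}\label{product}
\theta_{fg}=\Ad_g^{-1}\theta_f+\theta_g .
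\end{equation}
The first two terms of \eqref{gauge} become $\theta_g-\theta_g^\top$. If $\{e^j\}$ is the basis dual to $\{e_j\}$, the expression in angle brackets is $\sum_{j,k}(x,[e_j,e_k])\,\theta_ge^j\otimes\theta_ge^k$. It sends $w$ to
\[
\sum_j(x,[e_j,\theta_g^\top w])\,\theta_ge^j=-\theta_g\,\ad_x\,\theta_g^\top w .
\]
Hence, if we set
\[
Q_X(\theta):=\theta-\theta^\top+\theta X\theta^\top
\]
for operators $\theta$ and $X=-X^\top$, equation \eqref{gauge} reads
\begin{equation}\label{operator}
Q_{\ad_x}(\theta_g)+\Ad_g^{-1}\,r_0\,\Ad_g=-\phi(\ad_x).
\end{equation}
Expanding the definition gives the addition formula
\begin{equation}\label{add}
Q_X(\theta+\eta)=Q_X(\theta)+\eta\,(1-\theta X)^\top-(1-\theta X)\,\eta^\top+\eta X\eta^\top .
\end{equation}

\section{Canonical solutions and connection maps}\label{sec:def}
In Section \ref{ss:def} we recall the definition of $C$. In Section \ref{ss:normal} we change variables and restate Theorem \ref{main} in the form in which it will be proved.

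\subsection{The connection map and the standard $r$-matrix}\label{ss:def}
Let $T$ be the maximal torus with Lie algebra $\ft$, let $\sfPhi$ be the root system, and let $\delta=\delta^\top$ be the projection onto $\ft$ along the root spaces $\g_\alpha$. The Stokes sectors are the components of the complement in $\mathbb C^*$ of the rays $\mathbb R_{>0}\,\alpha(A_0)$, $\alpha\in\sfPhi$. Pick a ray in the chosen sector. We write it as $e^\tau\mathbb R_{>0}$, where $\tau\in i\mathbb R$ is such that the chosen branch is $\log z=\tau+\ln|z|$ on the ray.

The canonical solutions of $\nabla F=0$ are characterized by two classical statements.
\begin{itemize}
\item On the half-plane ${\rm Re}(e^{-\tau}z)>0$ there is a unique holomorphic $G$-valued solution $F_0=H_0\,e^{-A_0/z}z^{\delta x/2\pi i}$ such that $H_0\to1$ as $z\to0$ in each closed subsector.
\item For $x\in\g_{\rm nr}$ there is a unique solution $F_\infty=H_\infty\,z^{x/2\pi i}$ such that $H_\infty:\mathbb P^1\setminus\{0\}\to G$ is holomorphic and equals $1$ at $z=\infty$.
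\end{itemize}
See \cite{BJL,BoalchG,BTL,Wasow}; this formulation is taken from \cite[Section 2]{TLXu}. The connection map is defined by $F_\infty=F_0\,C(x)$, and it does not depend on the choice of ray within the sector. For $k\in T$, the functions $kF_0k^{-1}$ and $kF_\infty k^{-1}$ satisfy the above conditions for $\Ad_kx$. Therefore
\begin{equation}\label{equiv}
C(\Ad_kx)=k\,C(x)\,k^{-1}.
\end{equation}

A root $\alpha$ is positive if its ray is met during a counterclockwise half-turn from the chosen sector. Thus
\[
\sfPhi_+=\{\alpha\in\sfPhi~|~{\rm Im}(e^{-\tau}\alpha(A_0))>0\},\qquad \sfPhi_-=-\sfPhi_+ .
\]
The standard $r$-matrix is $r=\frac12t+r_0$, where
\[
r_0=\frac12\sum_{\alpha\in\sfPhi_+}(E_\alpha\otimes E_{-\alpha}-E_{-\alpha}\otimes E_\alpha),\qquad (E_\alpha,E_{-\alpha})=1 .
\]
As an operator, $r_0$ is zero on $\ft$ and equals $\pm\frac12$ on $\g_\alpha$ for $\alpha\in\sfPhi_\pm$.

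\subsection{Normalization and dependence on parameters}\label{ss:normal}
Put
\[
u=\frac{e^\tau}z,\qquad A=-e^{-\tau}A_0,\qquad B=-\frac x{2\pi i},\qquad X=\ad_B ,
\]
and $\lambda(u)=-\log z=\ln u-\tau$. From now on all solutions are regarded as functions of $u$. The ray becomes $u>0$, and
\begin{equation}\label{ode}
\frac{dF}{du}=\Big(A+\frac Bu\Big)F,\qquad F_\infty=H_\infty\,e^{\lambda(u)B},\qquad F_0=H_0\,e^{uA+\lambda(u)\delta B}.
\end{equation}
Note that $H_\infty$ is now normalized at $u=0$, and $H_0$ at $u=\infty$. Keeping $\tau$ and $\sfPhi_+$ fixed, we let $A$ and $B$ vary in
\[
\mathcal A=\{A\in\ft~|~{\rm Im}\,\alpha(A)<0\ \text{for all}\ \alpha\in\sfPhi_+\},\qquad \mathcal B=\tfrac1{2\pi i}\,\g_{\rm nr}.
\]
Both sets are open and connected: $\mathcal A$ is convex, and $\mathcal B$ is the complement of the zero set of the entire function $\det\frac{\sin\pi X}{\pi X}$.

The next statement is standard in the theory of linear differential equations. A proof is included in the Appendix.

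\begin{pro}\label{param}
$H_\infty$ is holomorphic in $(u,A,B)\in\mathbb C\times\mathcal A\times\mathcal B$, and $H_0$ is holomorphic on $\{{\rm Re}\,u>0\}\times\mathcal A\times\mathcal B$. For large ${\rm Re}\,u$ we have $H_0=e^y$, with $y$ holomorphic and $y=O(1/u)$, locally uniformly in $(A,B)$.
\end{pro}

In particular $C$ is holomorphic on $\mathcal A\times\mathcal B$. Henceforth $\theta_g$ is formed with derivatives in $B$, and we write $\Theta=\theta_C$ and $Q=Q_X$. Passing from $x$ to $B$ multiplies the first term of \eqref{operator} by $-2\pi i$. So Theorem \ref{main} is equivalent to the identity
\begin{equation}\label{goal}
Q(\Theta)=2\pi i\,\Ad_C^{-1}\,r_0\,\Ad_C+\psi(X)\qquad\text{on }\mathcal A\times\mathcal B,
\end{equation}
where $\psi(\mu):=2\pi i\,\phi(-2\pi i\mu)=\frac1\mu-\pi\cot\pi\mu$.

\section{The gauge equation via integration along a ray}
In Section \ref{ss:identity} we prove an exact identity on a finite interval. In Section \ref{ss:derivative} we show that its left hand side converges to $Q(\Theta)$. In Section \ref{ss:limits} we find the limit of its right hand side and conclude.

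\subsection{An integral identity}\label{ss:identity}
Let $M(u)=\Ad_{F_\infty(u)}$, so that $M'=(\ad_A+X/u)M$ and $M^\top=M^{-1}$. For $0<a<b$, set
\[
K(u,v)=M(u)^{-1}M(v),\qquad N(u,v)=K(u,v)-K(v,u),\qquad I=\int_a^bM(u)^{-1}\frac{du}u .
\]

\begin{lem}\label{key}
We have
\begin{multline}\label{keyeq}
IM(a)-M(a)^{-1}I^\top+IXI^\top\\
=\int_a^b\frac{N(b,v)}{b-v}\,dv+\int_a^bN(a,v)\Big(\frac1{v-a}-\frac1v\Big)dv .
\end{multline}
\end{lem}
\begin{proof}
In $(\partial_u+\partial_v)K$ the two terms containing $\ad_A$ cancel, leaving $(\frac1v-\frac1u)M(u)^{-1}XM(v)$. Hence
\begin{equation}\label{kernel}
\frac{M(u)^{-1}XM(v)}{uv}=(\partial_u+\partial_v)\,\frac{K(u,v)-1}{u-v}.
\end{equation}
The quotient on the right is smooth, because $K(u,u)=1$. Integrating over $[a,b]^2$ gives
\[
IXI^\top=\int_a^b\frac{N(b,v)}{b-v}\,dv-\int_a^b\frac{N(a,v)}{a-v}\,dv .
\]
By the definition of $I$, we also have $IM(a)-M(a)^{-1}I^\top=-\int_a^bN(a,v)\,\frac{dv}v$. Add the two formulas.
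\end{proof}

\subsection{The derivative of the connection map}\label{ss:derivative}
Let $\fk$ be a compact real form of $\g$ such that $\fk\cap\ft$ is a real form of $\ft$. Until the last step of the proof, we fix
\[
A\in\mathcal A\cap\fk,\qquad B\in\fk,\qquad\text{and let}\quad a=1/b,\quad b\to+\infty .
\]
Then $X$ is diagonalizable with imaginary eigenvalues, so $B\in\mathcal B$. The numbers $\alpha(A)$ and $\alpha(\delta B)$ are imaginary too. Consequently the operators
\[
e^{\lambda(u)X}\qquad\text{and}\qquad D(u):=\exp\ad_{uA+\lambda(u)\delta B}
\]
are bounded for $u>0$. So is
\begin{equation}\label{twoforms}
M=\Ad_{H_\infty}\,e^{\lambda X}=\Ad_{H_0}\,D\,\Ad_C ,
\end{equation}
by the first expression for $u\le1$ and the second for $u\ge1$. The inverses of these operators are their transposes, and are bounded as well. Proposition \ref{param} and Cauchy's inequalities give
\begin{align}
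\Ad_{H_\infty}&=1+O(u),&\theta_{H_\infty}&=O(u)&&(0<u\le1),\label{est0}\\
\partial_u\Ad_{H_0}&=O(u^{-2}),&\theta_{H_0}&=O(u^{-1})&&(u\ge1).\label{est1}
\end{align}

\begin{lem}\label{lhs}
The left hand side of \eqref{keyeq} tends to $Q(\Theta)$.
\end{lem}
\begin{proof}
Differentiating the equation in \eqref{ode} with respect to $B$ gives $\partial_u\theta_{F_\infty}=M^{-1}/u$. Thus $I=\theta_{F_\infty(b)}-\theta_{F_\infty(a)}$. Apply \eqref{product} to $F_\infty=H_\infty e^{\lambda B}$ at $a$, and to $F_\infty=H_0e^{uA+\lambda\delta B}C$ at $b$. By \eqref{est0} and \eqref{est1},
\begin{align*}
\theta_{F_\infty(a)}&=\sigma+O(1/b),&\sigma&:=\frac{1-e^{-\lambda(a)X}}X,\\
\theta_{F_\infty(b)}&=\Theta+\eta+O(1/b),&\eta&:=\lambda(b)\,\Ad_C^{-1}\delta .
\end{align*}
So $\Theta+\eta=\sigma+I+O(1/b)$. Since $\eta$, $\sigma$ and $I$ are $O(\ln b)$, it follows that
\begin{equation}\label{compare}
Q(\Theta+\eta)-Q(\sigma+I)\longrightarrow0 .
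\end{equation}
We compute both terms by \eqref{add}.

Differentiating \eqref{equiv} at $k=1$ gives $-\Theta Xh=\Ad_C^{-1}h-h$ for $h\in\ft$, that is, $(1-\Theta X)\delta=\Ad_C^{-1}\delta$. Hence $(1-\Theta X)\eta^\top=\lambda(b)\Ad_C^{-1}\delta\,\Ad_C$ is symmetric, and the two middle terms of \eqref{add} cancel. The last term vanishes since $\delta X\delta=0$. Therefore
\[
Q(\Theta+\eta)=Q(\Theta).
\]

Next, $1-\sigma X=e^{-\lambda(a)X}$ and $\sigma^\top=e^{\lambda(a)X}\sigma$. So $Q(\sigma)=\sigma-(1-\sigma X)\sigma^\top=0$, and
\[
Q(\sigma+I)=I\,e^{\lambda(a)X}-e^{-\lambda(a)X}I^\top+IXI^\top .
\]
By \eqref{est0}, $e^{\lambda(a)X}=M(a)+O(1/b)$. Hence $Q(\sigma+I)$ differs from the left hand side of \eqref{keyeq} by $O(b^{-1}\ln b)$, and \eqref{compare} proves the lemma.
\end{proof}

\subsection{The contributions of the two poles}\label{ss:limits}
{\bf The double pole.}
\begin{lem}\label{dirichlet}
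The first integral in \eqref{keyeq} tends to $2\pi i\,\Ad_C^{-1}r_0\,\Ad_C$.
\end{lem}
\begin{proof}
Let $N_0(b,v)=D(b)^{-1}D(v)-D(v)^{-1}D(b)$. For $1\le v\le b$, estimate \eqref{est1} gives $\Ad_{H_0(b)}^{-1}\Ad_{H_0(v)}=1+O(\frac1v-\frac1b)$. By \eqref{twoforms},
\[
\frac{\Ad_C\,N(b,v)\,\Ad_C^{-1}-N_0(b,v)}{b-v}=O\Big(\frac1{bv}\Big),
\]
and the integral of this over $[1,b]$ is $O(b^{-1}\ln b)$. Since $N$ and $N_0$ are bounded, the range $v\le1$ contributes $O(1/b)$ for either of them. It therefore suffices to show that
\[
\int_0^b\frac{N_0(b,v)}{b-v}\,dv\longrightarrow2\pi i\,r_0 .
\]
On $\ft$ both sides vanish. On $\g_\alpha$, write $\alpha(A)=-i\omega$ and $\alpha(\delta B)=i\beta$, so that $\pm\omega>0$ for $\alpha\in\sfPhi_\pm$. With $v=b(1-s)$, the integral acts by the scalar
\begin{multline*}
2i\int_0^1{\rm Im}\big(e^{i\omega bs}(1-s)^{i\beta}\big)\frac{ds}s\\
=2i\int_0^1\frac{\sin\omega bs}s\,ds+2i\,{\rm Im}\int_0^1e^{i\omega bs}\,\frac{(1-s)^{i\beta}-1}s\,ds .
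\end{multline*}
The first term tends to $\pi i\,{\rm sgn}\,\omega$, by Dirichlet's integral. The second tends to $0$ by the Riemann-Lebesgue lemma, the fraction being bounded on $(0,1)$.
\end{proof}

\noindent{\bf The simple pole.}
\begin{lem}\label{euler}
The second integral in \eqref{keyeq} tends to $\psi(X)$.
\end{lem}
\begin{proof}
With $v=as$, the integral is $\int_1^{b^2}N(a,as)\frac{ds}{s(s-1)}$. For fixed $s$, \eqref{twoforms} and \eqref{est0} give $N(a,as)\to s^X-s^{-X}$. Moreover $N(a,as)=O(\min(1,s-1))$ uniformly in $a\le1$, because $M$ is bounded and $M'=O(1/a)$ on $[a,\infty)$. By dominated convergence, the limit is
\[
\int_1^\infty\frac{s^X-s^{-X}}{s(s-1)}\,ds .
\]
Expand $\frac1{s(s-1)}=\sum_{n\ge1}s^{-n-1}$ and integrate term by term, as the same domination allows. On the eigenspace of $X$ with eigenvalue $\mu\in i\mathbb R$, we obtain
\[
\sum_{n\ge1}\Big(\frac1{n-\mu}-\frac1{n+\mu}\Big)=\psi(\mu),
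\]
by Euler's partial fraction expansion of the cotangent.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.} Let $b\to\infty$ in \eqref{keyeq}. Lemmas \ref{lhs}, \ref{dirichlet} and \ref{euler} give \eqref{goal} on $(\mathcal A\cap\fk)\times\fk$, which is a nonempty open subset of a real form of $\ft\times\g$. Both sides of \eqref{goal} are holomorphic on the connected open set $\mathcal A\times\mathcal B$, so they agree on all of it. \qed

\section{Poisson structures and the sign of the quadratic term}\label{sec:sign}
We give two reasons for the sign in \eqref{gauge}. The opposite sign would replace $Q_X(\theta)$ by $\theta-\theta^\top-\theta X\theta^\top$.

\medskip
\noindent{\bf Linearization.} In this paragraph we return to derivatives in $x$. The map $x\mapsto\Ad_{g(x)}x$ has differential $\Ad_g(1-\ad_x\theta_g)$. Up to a conventional overall sign, the Kirillov-Kostant-Souriau bivector is the operator $\ad_x$, and
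\[
(1-\ad_x\theta_g)\,\ad_x\,(1-\ad_x\theta_g)^\top=\ad_x-\ad_x\,Q_{\ad_x}(\theta_g)\,\ad_x .
\]
So it is $Q$ that measures how the map changes the Poisson structure. The same relative sign appears at the end of the bracket computation in \cite[Section 1.1.2]{EEM}. If $g$ satisfies \eqref{operator}, the transported bivector is
\[
\tfrac12Y^2\coth(\tfrac12Y)+Yr_0Y,\qquad Y=\ad_{\Ad_gx}.
\]
This is exactly the Semenov-Tian-Shansky tensor as written in the Appendix of \cite{Xu}, that is, the Poisson structure of $G^*$ in logarithmic coordinates.

\medskip
\noindent{\bf An example.} Take $\g=\mathfrak{sl}_2$ with positive root $\alpha$, and let $\tau=0$, $\alpha(A)=-i$ and $B\in\ft$, with $\mu=\alpha(B)\in i\mathbb R\setminus\{0\}$. Then $F_0=F_\infty=e^{uA}u^B$ and $C=1$ at this point. By the proof of Lemma \ref{lhs}, $\Theta$ acts on $\g_{\pm\alpha}$ by the limit of $\sigma+I$, which is a Gamma integral:
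\[
\Theta_\pm=\lim\Big(\frac{1-a^{\mp\mu}}{\pm\mu}+\int_a^be^{\pm iu}u^{\mp\mu-1}du\Big)=\pm\frac1\mu+e^{-\pi i\mu/2}\,\Gamma(\mp\mu).
\]
Hence $Q(\Theta)$ acts on $\g_\alpha$ by
\[
\Theta_+-\Theta_-+\mu\,\Theta_+\Theta_-=\frac1\mu+\mu\,e^{-\pi i\mu}\,\Gamma(\mu)\Gamma(-\mu)=\pi i+\frac1\mu-\pi\cot\pi\mu .
\]
Thus at these points \eqref{goal} is the reflection formula for $\Gamma$. The term $\mu\,\Theta_+\Theta_-$ is not identically zero, since each $\Theta_\pm$ continues to a meromorphic function of $\mu$ with poles. So the equation with the opposite sign does not hold.

\appendix
\section{Appendix: Proof of Proposition \ref{param}}
We construct $H_\infty$ and $H_0$ in the form $e^y$ near their normalization points, as uniform limits of Picard iterates which are holomorphic in $(u,A,B)$. The equation \eqref{ode} then continues them holomorphically to the stated domains, and the uniqueness statements of Section \ref{ss:def} identify them. Let $(A,B)$ range over a relatively compact open set $W\subset\mathcal A\times\mathcal B$. For small $y$, put $J(y)=\ad_y/(e^{\ad_y}-1)$, so that $y'=J(y)\big((e^y)'e^{-y}\big)$.

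\medskip
\noindent{\bf The function $H_\infty$.} The equation for $y=\sum_{n\ge1}y_nu^n$ is
\[
y=(u\partial_u-X)^{-1}\big(u\,J(y)A\big).
\]
The inverse acts on the coefficient of $u^n$ by $(n-X)^{-1}$, which is bounded uniformly for $n\ge1$ and $(A,B)\in W$. In the norm $\sum|y_n|\epsilon^n$, multiplication by $u$ has norm $\epsilon$. So for small $\epsilon$ the right hand side is a contraction of a fixed small ball, uniformly on $W$.

\medskip
\noindent{\bf The function $H_0$.} Write $y^\circ=y-\delta y=\sum_\alpha y_\alpha$ with $y_\alpha\in\g_\alpha$. The equation is
\[
y'=[A,y]+\frac{f(y)}u,\qquad f(y)=[\delta B,y]+J(y)B^\circ .
\]
On the half-plane ${\rm Re}\,u>R\ge1$, it is solved by any fixed point of the operator $\mathcal T$ given by
\begin{align*}
(\mathcal Ty)_\alpha(u)&=-\int_u^{u\pm i\infty}e^{\alpha(A)(u-v)}f(y(v))_\alpha\,\frac{dv}v\qquad(\alpha\in\sfPhi_\pm),\\
\delta(\mathcal Ty)(u)&=-\int_1^\infty\delta f(y(su))\,\frac{ds}s .
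\end{align*}
At $v=u\pm is$ the exponential has modulus at most $e^{-\kappa s}$, for some $\kappa>0$ depending only on $W$, and $|u/v|\le1+s$. Below, $c$ denotes constants depending only on $W$. The function $\delta f$ vanishes on $\ft$. Hence, for small $y$ and $\tilde y$,
\begin{align*}
|f(y)-f(\tilde y)|&\le c\,|y-\tilde y|,\\
|\delta f(y)-\delta f(\tilde y)|&\le c\,|y^\circ-\tilde y^\circ|+c\,(|y|+|\tilde y|)\,|y-\tilde y| .
\end{align*}
For $0<\varepsilon\le1$, give the holomorphic $\g$-valued functions on $\{{\rm Re}\,u>R\}\times W$ the norm $\|y\|=\sup|u|\,(|y^\circ|+\varepsilon|\delta y|)$. On the ball $\|y\|\le\rho$ we have $|y|\le\rho/(\varepsilon R)$. When this bound is small, the above estimates give
\[
\|\mathcal T0\|\le c,\qquad
\|\mathcal Ty-\mathcal T\tilde y\|\le c\Big(\varepsilon+\frac{1+\rho}{\varepsilon R}\Big)\|y-\tilde y\| .
\]
Take $\rho=2c$, then $\varepsilon$ small, and then $R$ large. The operator $\mathcal T$ now maps the ball to itself with Lipschitz constant at most $\frac12$. Its fixed point is holomorphic and is $O(1/u)$ uniformly on $W$. \qed

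\begin{thebibliography}{99}

\bibitem{AM} A. Alekseev and E. Meinrenken, {\em The non-commutative Weil algebra}, Invent. Math. 139 (2000), 135--172.

\bibitem{BJL} W. Balser, W.B. Jurkat and D.A. Lutz, {\em Birkhoff invariants and Stokes' multipliers for meromorphic linear differential equations}, J. Math. Anal. Appl. 71 (1979), 48--94.

\bibitem{Boalch1} P. Boalch, {\em Stokes matrices, Poisson Lie groups and Frobenius manifolds}, Invent. Math. 146 (2001), 479--506.

\bibitem{Boalch2} P. Boalch, {\em Symplectic manifolds and isomonodromic deformations}, Adv. Math. 163 (2001), 137--205.

\bibitem{BoalchG} P. Boalch, {\em G-bundles, isomonodromy and quantum Weyl groups}, Int. Math. Res. Not. (2002), no. 22, 1129--1166.

\bibitem{Boalch3} P. Boalch, {\em Quasi-Hamiltonian geometry of meromorphic connections}, Duke Math. J. 139 (2007), 369--405.

\bibitem{BTL} T. Bridgeland and V. Toledano Laredo, {\em Stokes factors and multilogarithms}, J. Reine Angew. Math. 682 (2013), 89--128.

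\bibitem{EEM} B. Enriquez, P. Etingof and I. Marshall, {\em Comparison of Poisson structures and Poisson-Lie dynamical $r$-matrices}, Int. Math. Res. Not. (2005), no. 36, 2183--2198; arXiv:math/0412342.

\bibitem{FT} L.D. Faddeev and L.A. Takhtajan, {\em Hamiltonian methods in the theory of solitons}, Springer, Berlin, 1987.

\bibitem{FN} H. Flaschka and A.C. Newell, {\em The inverse monodromy transform is a canonical transformation}, North-Holland Math. Stud. 61 (1982), 65--89.

\bibitem{KS} D. Korotkin and H. Samtleben, {\em Quantization of coset space $\sigma$-models coupled to two-dimensional gravity}, Comm. Math. Phys. 190 (1997), 411--457.

\bibitem{TL} V. Toledano Laredo, {\em Quasi-Coxeter quasitriangular quasibialgebras and the Casimir connection}, arXiv:1601.04076.

\bibitem{TLXu} V. Toledano Laredo and X. Xu, {\em Stokes phenomena, Poisson-Lie groups and quantum groups}, arXiv:2202.10298.

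\bibitem{TW} C.A. Tracy and H. Widom, {\em Level-spacing distributions and the Airy kernel}, Comm. Math. Phys. 159 (1994), 151--174.

\bibitem{Wasow} W. Wasow, {\em Asymptotic expansions for ordinary differential equations}, Wiley Interscience, New York, 1965.

\bibitem{Xu} X. Xu, {\em Irregular Riemann-Hilbert correspondence, Alekseev-Meinrenken dynamical r-matrices and Drinfeld twists}, arXiv:1507.07149.

\end{thebibliography}
\end{document}
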